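\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\git}{/\!\!/}
\newcommand{\tT}{\tilde T}
\newcommand{\tW}{\tilde W}
\newcommand{\bc}{\mathbf{c}}
\let\al=\alpha
\let\sg=\sigma
\let\la=\lambda
\let\Ga=\Gamma

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Dimensions of products of classes]{The dimension of a product\\ of classes in an algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the dimension of any product of conjugacy classes in a
possibly disconnected reductive group in any characteristic, and we determine
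the closed classes lying below the product. A special case extends and corrects
the Guralnick--Malle characterization of products with finitely many classes,
without using their classification. For connected groups we also decide which
regular classes occur. In particular, a dense product contains every regular
element.
\end{abstract}

\maketitle

\section{Introduction}

The Arad--Herzog conjecture predicts that in a non-abelian finite simple group
a product of two non-trivial conjugacy classes is never a single class. For
simple algebraic groups, Guralnick, Malle and Tiep \cite{GMT} found all pairs of
classes whose product is a finite union of classes. Guralnick and Malle did the
same for almost simple groups. Their main theorem \cite[Thm.~1.1]{GM}, proved by
means of this list, relates that property to double cosets of centralizers and
to common Borel subgroups.

These results describe the products in which the class has no continuous
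parameter. We determine the size of an arbitrary product.

Let $G$ be a linear algebraic group over an algebraically closed field $k$, with
$H=G^\circ$ reductive. Classes and conjugacy refer to $H$ unless we say
otherwise. Let $C_1,\dots,C_r$ be classes in $G$. We may and do assume that
$G=\langle H,C_1,\dots,C_r\rangle$. Put
$$X=C_1\times\dots\times C_r,\qquad \Pi=C_1\cdots C_r,$$
let $\mu:G^r\to G$ be the product map, and let $\pi:G\to G\git H$ be the
quotient map for conjugation. Let $\sg$ be the image of $\Pi$ in $\Ga=G/H$.
Fix a maximal torus and a Borel subgroup $T\le B$ of $H$, with simple roots
$\Delta$. Then $\Ga$ acts on $T$ and on $\Delta$. Each $\Ga$-stable
$J\subseteq\Delta$ defines a standard parabolic subgroup $P_J$ with Levi factor
$L_J$, both meeting all components of $G$. Put $L_J'=[L_J,L_J]^\circ$,
$A_J=T\cap L_J'$ and
$$\delta(J)=\dim L_J'+\sum_{i=1}^r\bigl(\dim C_i-\dim(\bar C_i\cap L_J)\bigr).$$
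Our main result is:

\begin{thm}\label{thm:main}
In the situation above:
\begin{enumerate}[\rm(a)]
\item $\displaystyle\dim\Pi=\min_J\delta(J)=\dim G-\min_{x\in X}\dim C_G(x)$.
\end{enumerate}
Let $J$ minimize $\delta$. Then $L_J$ is unique up to conjugacy, and:
\begin{enumerate}[\rm(a)]\setcounter{enumi}{1}
\item Every tuple in $X$ is conjugate into $P_J$. If the same is true of $P_I$,
 then $|I/\Ga|\ge|J/\Ga|$.
\item Let $c_i$ be an $L_J^\circ$-class of largest dimension in
 $\bar C_i\cap L_J$, and let $t\in c_1\cdots c_rL_J'$ normalize $T$ and $B$.
 Then $\pi(\Pi)=\pi(tA_J)$. This set is closed, of dimension
 $$d=|J/\Ga|+\dim T^\sg-\dim T^\Ga.$$
\end{enumerate}
\end{thm}

So $d$ is the number of parameters of the classes in $\Pi$. If $G$ is connected,
then $d=|J|$ and the semisimple parts of the elements of $\Pi$ are exactly the
conjugates of the elements of $tA_J$. For $r=2$, part~(a) says that
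$\dim C_1+\dim C_2-\dim C_1C_2$ is the least codimension of a double coset
$C_H(x_1)gC_H(x_2)$ in $H$. The case $d=0$ leads to:

\begin{thm}\label{thm:finite}
Assume that $G$ is connected or that $H$ is semisimple. Then the following
conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Pi$ is a finite union of classes.
\item $H$ has finitely many orbits on $X$.
\item Every tuple in $X$ normalizes a Borel subgroup of $H$, and
 $\langle\sg\rangle$ and $\Ga$ have the same orbits on $\Delta$.
\item $\dim\Pi=\sum_i\dim C_i$.
\item $\mu$ has finite fibres on $\bar X$.
\end{enumerate}
They imply that every word, for instance a commutator, takes its values on $X$
in finitely many classes.
\end{thm}

For $r=2$ and almost simple $G$, conditions (i)--(iii) are those of
\cite[Thm.~1.1]{GM}, except for the second half of~(iii). That half is automatic
if one of the two classes lies in $H$, but it cannot be omitted in general, see
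Example~\ref{ex:refl}. Thus the implication from (iii) to (i), as stated in the
arXiv version of \cite{GM}, needs this correction.

For connected groups we can say more about the classes that occur.

\begin{thm}\label{thm:reg}
Let $G$ be connected. Every fibre of $\pi\mu:X\to\pi(\Pi)$ has pure dimension
$\dim X-d$. Over every point of $\pi(\Pi)$ there is a class in $\Pi$ of the
largest possible dimension, $\dim\Pi-d$. In particular, a regular class $K$ lies
in $\Pi$ if and only if $\pi(K)\in\pi(tA_J)$ and $\delta(J)-|J|=\dim G-\rk G$.
\end{thm}

\begin{cor}\label{cor:dense}
For connected semisimple $G$, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Pi$ is dense in $G$.
\item $\Pi$ contains all regular elements of $G$.
\item Some tuple in $X$ has finite centralizer.
\item Some tuple in $X$ lies in no proper parabolic subgroup.
\item $\sum_i\bigl(\dim C_i-\dim(\bar C_i\cap L)\bigr)>\dim G-\dim[L,L]$ for all
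 proper Levi subgroups $L$.
\end{enumerate}
\end{cor}

Sufficient conditions for a product to be dense or to contain regular semisimple
elements were given by Gordeev \cite{Gor}, Liebeck--Simion \cite{LS} and Simion
\cite{Simion}. Lower bounds for products of small classes are in \cite{LSS}.
For $\GL_n(\mathbb C)$, the Deligne--Simpson problem of solving
$x_1\cdots x_r=1$ irreducibly in given classes was settled by Simpson
\cite{Simpson} when one class is generic regular semisimple, and in general in
\cite{CBS,CBH,Shu}. The inequalities in~(v) resemble those appearing there. For
other reductive groups the problem is posed in \cite[\S6.1]{Hen}. Our results
address it only when one class is regular: we do not determine the classes of
non-maximal dimension in $\Pi$.

In characteristic zero, the equality of the outer terms in
Theorem~\ref{thm:main}(a) is a standard tangent space computation. In that
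characteristic, Theorems~\ref{thm:main}(c) and~\ref{thm:reg} also have additive
counterparts in the work of Knop \cite{Knop} and Losev \cite{Los} on moment maps.
Our method is different. It intersects classes with Bruhat cells, as in
\cite{EG,CLT}, and uses the reduction of Deligne--Lusztig \cite{DL} together with
an argument of He--Nie \cite{HN}. Related torus parameters appear in Mellit's
cell decomposition \cite{Mel}.

Section~\ref{sec:closed} contains preliminaries. In Section~\ref{sec:bruhat} we
show that $\pi(\Pi)$ is the image of a coset of a torus, and in
Section~\ref{sec:par} we identify the torus. Theorems~\ref{thm:main},
\ref{thm:finite} and~\ref{thm:reg} are proved in Sections~\ref{sec:dim},
\ref{sec:finite} and~\ref{sec:reg}. The last section treats compact groups.

\section{Closed classes and Levi subgroups}\label{sec:closed}

Let $U=R_u(B)$, $N=N_G(T)$ and $\tT=N\cap N_G(B)$. Then $\tT/T\cong\Ga$ and
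$\tW=N/T=W\rtimes\Ga$, where $W$ is the Weyl group of $H$. Each $g\in G$ lies in
$UnU$ for a unique $n=\nu(g)\in N$. Give $V=X_*(T)\otimes\mathbb R$ a
$\tW$-invariant inner product, and use it to view roots as vectors in $V$.
Orthogonality of subtori refers to their subspaces of $V$. For $w\in\tW$, the
torus $[T,w]=\{a\,w(a)^{-1}\mid a\in T\}$ corresponds to $(1-w)V=(V^w)^\perp$.
We write $T_\sg\subseteq\tT$ for the coset of $T$ given by $\sg$, and $N_\sg$
for its normalizer in $N\cap H$. In this section $\sg\in\Ga$ may be arbitrary.

Subsets $I,J\subseteq\Delta$ are always $\Ga$-stable. We have
$L_J=\tT L_J^\circ$ and $P_J=L_JQ_J$ with $Q_J=R_u(P_J)$. The torus $A_J$ is
generated by the coroots in $J$ and the $[T,\gamma]$, $\gamma\in\Ga$. It is the
orthogonal complement of $Z(L_J)^\circ$, which has dimension
$\dim T^\Ga-|J/\Ga|$. The group $P_J^\circ$ acts trivially on $P_J/L_J'Q_J$.
If $\la$ is a dominant $\Ga$-fixed cocharacter and
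$J=\{\al\in\Delta\mid(\al,\la)=0\}$, we also write $P_\la$ for $P_J$. Then
$L_J=C_G(\la)$, and the projection $P_J\to L_J$ is the limit of conjugation
by $\la$.

We use the following known facts.
\begin{enumerate}[(F1)]
\item Each element of $P_J$ is $P_J^\circ$-conjugate into $\tT U$
 \cite[7.2]{StEnd}. For $t\in\tT$ and $u\in U$, the element $t$ is a limit of
 conjugates of $tu$, so $\pi(tu)=\pi(t)$.
\item Classes meeting $\tT$ are closed \cite[II.1.15]{Spa}. Every fibre of $\pi$
 is a finite union of classes, by the Jordan decomposition and the finiteness of
 the number of unipotent classes \cite[I.4.1]{Spa}.
\item For a reductive subgroup $M\le G$, not necessarily connected, the map
 $M^r\git M\to G^r\git G$ is finite \cite[Thm.~1.1]{Mar}. Hence so is
 $M^r\git M^\circ\to G^r\git H$.
\end{enumerate}
\emph{Generic} always means in a suitable dense open subset.

\begin{lem}\label{lem:generic}
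Let $A\le T$ be a $\sg$-stable subtorus, $S=(A\cap T^\sg)^\circ$ and
$t\in T_\sg$. For generic $s\in tA$, every element of $sU$ is $U$-conjugate into
$sC_U(S)$. In particular, for generic $s\in tA_J$ the set $s(U\cap L_J)$ is a
single $(U\cap L_J)$-class, and for generic $s\in T_\sg$ the set $sU$ is a single
$U$-class.
\end{lem}

\begin{proof}
Let $O$ be a $\sg$-orbit of roots which are non-trivial on $S$. Then $s^{|O|}$
acts by a scalar on the sum of the root spaces in $O$. Replacing $s$ by $sa$
multiplies this scalar by $\prod_{\al\in O}\al(a)$, a non-trivial character of
$A$. So for generic $s$, the map $s-1$ is bijective on all these sums. Filter $U$
by the height of roots. The successive quotients are central, so conjugation
removes the components outside $C_U(S)$ one height at a time. In the two special
cases, no root of $L_J$, respectively of $H$, is trivial on $S$.
\end{proof}

\begin{lem}\label{lem:basic}
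Let $s,t\in T_\sg$.
\begin{enumerate}[\rm(a)]
\item $\pi(s)=\pi(t)$ if and only if $s$ and $t$ are $N_\sg$-conjugate. So the
 fibres of $\pi$ on $T_\sg$ are finite unions of cosets of $[T,\sg]$.
\item Every $z\in G$ with $\pi(z)=\pi(s)$ is conjugate into $sU$.
\item If $Y\subseteq T_\sg$ is closed and $[T,\sg]$-stable, then $\pi(Y)$ is
 closed.
\item For any class $C$, the set $\bar C\cap L_J$ is a non-empty finite union of
 $L_J^\circ$-classes, and $\bar C\cap P_J$ has finite image in $P_J/L_J'Q_J$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\pi(s)=\pi(t)$, then $sh=ht$ for some $h\in H$ by (F2). Applying $\nu$ gives
$s\nu(h)=\nu(h)t$, which proves~(a).

Let $R$ be the set of pairs $(z,s)$ with $s\in T_\sg$ and $z$ conjugate into
$sU$. It is obtained from the closed irreducible $B$-stable set
$\{(z,s)\mid z\in s[T,\sg]U\}$ by conjugating $z$. As $H/B$ is complete, $R$ is
closed and irreducible. By Lemma~\ref{lem:generic} it is the closure of the set
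of pairs with $z$ conjugate to $s$. Hence $R$ is stable under $N_\sg$ acting on
$s$, and (b) follows from (a) and (F1).

In (c), the conjugates of $YU$ likewise form a closed $H$-stable set, whose image
under $\pi$ is closed. In (d), each element of $\bar C\cap P_J$ is
$P_J^\circ$-conjugate to some $tu$ with $t\in\bar C\cap\tT$ and $u\in U$. By (a),
$\bar C\cap\tT$ is a finite union of $T$-classes. Both claims follow, using (F2)
for $L_J$.
\end{proof}

Let the entries of $x\in L_J^r$ generate $L_J$ modulo $L_J^\circ$. We call $x$
\emph{$L_J$-irreducible} if it is not $L_J^\circ$-conjugate into $P_I$ for any
$I\subsetneq J$. A cocharacter of $L_J$ along which such an $x$ has a limit is
central in $L_J$. Indeed, once it is conjugated to be dominant for $L_J$, it is
fixed by $\Ga$ and defines some $P_I\cap L_J$. The Hilbert--Mumford criterion
\cite[Thm.~2.1]{GIT} therefore gives:
\begin{enumerate}[(F4)]
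\item An $L_J$-irreducible tuple has connected centralizer $Z(L_J)^\circ$ in
 $L_J$. Its $L_J^\circ$-orbit is closed of dimension $\dim L_J'$, and is a whole
 fibre of $L_J^r\to L_J^r\git L_J^\circ$.
\end{enumerate}

\section{Products of classes and Bruhat cells}\label{sec:bruhat}

For $x\in G^r$ put $y_i=(x_1\cdots x_{i-1})x_i(x_1\cdots x_{i-1})^{-1}$. The
$y_i$ generate the same subgroup as the $x_i$. For $t\in T_\sg$ put
$X(t)=\{x\in X\mid\mu(x)\in tU\}$. The next lemma is the source of all the tori
in this paper.

\begin{lem}\label{lem:move}
Fix $i$ and $w\in\tW$. For $b\in[T,w]$, the subvarieties of $X(t)$ and of $X(bt)$
defined by $y_i\in BwB$ are isomorphic. The same holds with $\bar X$ in place
of $X$.
\end{lem}

\begin{proof}
Use $y_i$ and the $x_j$, $j\ne i$, as coordinates on $X$. Then
$\mu(x)=y_i\prod_{j\ne i}x_j$. Write $y_i=unu'$ in Bruhat normal form, with
$u\in U$, $n\in wT$ and $u'\in U\cap w^{-1}U^-w$. For $a\in T$ put
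$g=u'^{-1}au'$, and replace $y_i$ by $gy_ig^{-1}=guna^{-1}u'$. This does not
change $u'$, so it defines an action of $T$ on the locus $y_i\in BwB$. It
multiplies $\mu(x)$ on the left by
$g\cdot una^{-1}n^{-1}u^{-1}\in a\,w(a)^{-1}U$.
\end{proof}

Call a subset of $N$ \emph{toric} if it is a finite union of cosets of subtori of
$T$. We shall show that $\nu(\Pi)$ is toric. For $\al\in\Delta$ let
$n_\al\in\langle U_\al,U_{-\al}\rangle$ represent the reflection $s_\al$. A
computation in $\SL_2$ shows that for $n\in wT$,
\begin{equation}\label{eq:rank1}
\nu(nUn_\al)=\begin{cases}\{nn_\al\}&\text{if }\ell(ws_\al)>\ell(w),\\
\{nn_\al\}\cup n\al^\vee(k^\times)&\text{if }\ell(ws_\al)<\ell(w).\end{cases}
\end{equation}
Write $w\to s_\al ws_\al$ if $\ell(s_\al w)<\ell(w)$ or $\ell(ws_\al)<\ell(w)$.
Such a move does not increase the length. The following lemma and the idea of its
proof are due to He and Nie \cite[\S1]{HN}.

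\begin{lem}\label{lem:HN}
Any element of $\tW$ can be taken by a sequence of moves to an element $w$ which
fixes a dominant vector $v$ such that all roots orthogonal to $v$ are orthogonal
to $V^w$.
\end{lem}

\begin{proof}
We keep the given element $w$ fixed and move the chamber instead. One may cross
the wall of a chamber given by a root $\al$ positive on it if $w\al$ or
$w^{-1}\al$ is negative on it. Let $\Omega$ be the union of the closures of the
chambers that can be reached from the dominant one. Choose a dominant vector
whose orthogonal projection $v$ to $V^w$ has the stated property. It suffices to
show that $v\in\Omega$.

Let $p$ minimize $|p-wp|^2$ on $\Omega\cap(v+(V^w)^\perp)$, and suppose
$p\ne v$. Then $p'=2p-wp-w^{-1}p$ is non-zero, lies in $(V^w)^\perp$, and is half
the gradient at $p$. So $p-\epsilon p'\notin\Omega$ for small $\epsilon>0$. Among
the reachable chambers with $p$ in their closure, choose one with the fewest
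positive roots that are negative at $p-\epsilon p'$. One of its simple roots
$\al$ satisfies $(\al,p)=0$ and $(\al,p')>0$. Then
$(w\al,p)+(w^{-1}\al,p)=-(\al,p')<0$. So this wall may be crossed, contradicting
the choice of the chamber.
\end{proof}

\begin{lem}\label{lem:class}
For any class $C$, the set $\nu(C)$ is toric.
\end{lem}

\begin{proof}
We may assume that $G=\langle H,C\rangle$. Let $\gamma\in\Ga$ be the image of
$C$, and put $E_w=\nu(C)\cap wT$ for $w\in W\gamma$.

First let $w$ and $v$ be as in the conclusion of Lemma~\ref{lem:HN}, and let $J$
be the set of simple roots orthogonal to $v$. Then $\gamma v=v$ and
$w\in W_J\gamma$. As $J\subseteq(1-w)V$, we get $[T,w]=A_J$. The set $E_w$ is
stable under conjugation by $T$, so it is a union of cosets of $A_J$. There are
finitely many of them by Lemma~\ref{lem:basic}(d), since $BwB\subseteq P_J$.

Now let $\ell(s_\al w)<\ell(w)$, and write $n\in wT$ as $n=n_\al n'$. The class
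$C$ meets $UnU=Un_\al U\cdot Un'U$ if and only if it meets $Un'U\cdot Un_\al U$.
By \eqref{eq:rank1},
$$E_w=\begin{cases}
n_\al E_{s_\al ws_\al}n_\al^{-1}&\text{if }\ell(s_\al ws_\al)=\ell(w),\\
n_\al E_{s_\al ws_\al}n_\al^{-1}\cup n_\al E_{s_\al w}\al^\vee(k^\times)
&\text{otherwise.}\end{cases}$$
If $\ell(ws_\al)<\ell(w)<\ell(s_\al w)$, the first line applies with $w$ and
$s_\al ws_\al$ interchanged. Thus for any move $w\to w'$, the set $E_w$ is toric
provided that $E_{w'}$ and all sets indexed by elements shorter than $w$ are. The
lemma follows from Lemma~\ref{lem:HN} by induction on the length.
\end{proof}

From now on let $Y=\{t\in T_\sg\mid\pi(t)\in\pi(\Pi)\}$.

\begin{prop}\label{prop:toric}
The set $\pi(\Pi)$ is closed, and $Y=\{t\mid X(t)\ne\emptyset\}$. The irreducible
components of $Y$ are cosets of subtori containing $[T,\sg]$. They are permuted
transitively by $N_\sg$, and each maps onto $\pi(\Pi)$.
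\end{prop}

\begin{proof}
Let $Z_1,Z_2\subseteq G$ be unions of classes, $n_j\in\nu(Z_j)$ and $u\in U$.
Conjugating by $U$, we see that $Z_1$ meets $Un_1$ and $Z_2$ meets $un_2U$. Hence
$\nu(Z_1Z_2)=\nu\bigl(\nu(Z_1)U\nu(Z_2)\bigr)$. If both $\nu(Z_j)$ are toric, so
is this set, by \eqref{eq:rank1} applied along reduced expressions. So $\nu(\Pi)$
is toric by Lemma~\ref{lem:class}.

By Lemma~\ref{lem:basic}(b), $Y=\nu(\Pi)\cap T_\sg$. It is stable under
$[T,\sg]$, and so are its components. Their images are closed by
Lemma~\ref{lem:basic}(c). As $\pi(\Pi)$ is irreducible, one component maps onto
it, and the others are $N_\sg$-conjugate to this one by
Lemma~\ref{lem:basic}(a).
\end{proof}

In particular $\pi\mu(\bar X)=\pi(\Pi)$. We put $d=\dim\pi(\Pi)$.

\section{Tuples in a common parabolic subgroup}\label{sec:par}

\begin{lem}\label{lem:key}
Let $x\in\bar X$ with $y_i\in Bw_iB$, and let $\la$ be a dominant cocharacter
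orthogonal to all $[T,w_i]$. Then $\Ga$ fixes $\la$ and $x\in P_\la^r$.
\end{lem}

\begin{proof}
Each $w_i$ fixes $\la$. Write $w_i=w_i'\gamma_i$ with $w_i'\in W$ and
$\gamma_i\in\Ga$. As $\gamma_i\la$ is dominant, both factors fix $\la$. The
$\gamma_i$ generate $\Ga$, so $P_\la$ is defined, and it contains all $y_i$.
\end{proof}

Let $A\supseteq[T,\sg]$ be a subtorus. Call a cocharacter $\la\in A^\perp$
\emph{general} if its stabilizer in $\tW$ fixes $A^\perp$ pointwise. Such $\la$
exist and are fixed by $\sg$. The shortest element of $W$ making $\la$ dominant
is unique, hence commutes with $\sg$. So after conjugating $A$ by $N_\sg$ we may
assume that $\la$ is dominant. If moreover $\Ga$ fixes $\la$ and $P_\la=P_J$,
then $W_J$ and $\Ga$ fix $A^\perp$, so $A_J\subseteq A$.

\begin{prop}\label{prop:par}
There is a $J$ such that some component $Y_0$ of $Y$ is a coset of $A_J$. Take
any such $J$ and $Y_0$, let $s\in Y_0$ lie on no other component, and let
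$x\in\bar X$.
\begin{enumerate}[\rm(a)]
\item If $\mu(x)\in sU$, then $x\in P_J^r$.
\item If $\mu(x)=s$, then $x\in L_J^r$.
\item Every tuple in $\bar X$ is conjugate into $P_J$. If the same is true of
 $P_I$, then $|I/\Ga|\ge|J/\Ga|$.
\item $d=|J/\Ga|+\dim T^\sg-\dim T^\Ga$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_0$ be a component of $Y$, a coset of $A$, and let $\la\in A^\perp$ be
dominant. Suppose that $s\in Y_0$ lies on no other component, $\mu(x)\in sU$ and
$y_i\in Bw_iB$. Lemma~\ref{lem:move} gives $[T,w_i]s\subseteq Y$. This set is
irreducible and contains $s$, so it lies in $Y_0$. Thus $[T,w_i]\subseteq A$, and
$x\in P_\la^r$ by Lemma~\ref{lem:key}.

Choose $Y_0$ so that $\la$ can be taken general and dominant. For each $s$ as
above a tuple $x$ exists, so $P_\la=P_J$ is defined and $A_J\subseteq A$. By
Lemma~\ref{lem:basic}(d), all these $s$ lie in finitely many cosets of $A_J$.
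Hence $A=A_J$.

Now take any $J$ and $Y_0$ as in the statement, and $\la$ with $P_\la=P_J$. The
first paragraph gives (a). The Borel subgroup $(B\cap L_J)Q_J^-$ is also
normalized by $\tT$, and $-\la$ is dominant for it. It defines the same sets
$T_\sg$ and $Y$. So if $\mu(x)=s$, then $x$ also lies in the parabolic subgroup
opposite to $P_J$, which proves (b).

The tuples conjugate into $P_J$ form a closed set. By (a) and
Lemma~\ref{lem:basic}(b) it contains a dense subset of $X$, hence all of
$\bar X$. Next, $d=\dim A_J-\dim[T,\sg]$, which is (d). Finally, if all tuples
are conjugate into $P_I$, then by Lemma~\ref{lem:basic}(d) finitely many sets
$\pi(t'A_I)$ cover $\pi(\Pi)$. So $\dim A_I\ge\dim A_J$.
\end{proof}

\section{The dimension of a product}\label{sec:dim}

We compare three numbers. Let $f=\dim X-\dim\Pi$, let $m$ be the least
codimension of an $H$-orbit in $X$, and let $q$ be the dimension of the image of
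$X$ in $G^r\git H$.

By a \emph{piece} for $I$ we mean a set $\bc=c_1\times\dots\times c_r$, where
$c_i$ is an $L_I^\circ$-class in $\bar C_i\cap L_I$. There are finitely many
pieces. Put $e(\bc)=\dim\bc-\dim L_I'$. The largest value of $e(\bc)$ for a given
$I$ is $\dim X-\delta(I)$. The set $\mu(\bc)$ lies in one coset of $L_I'$, and we
call $\bc$ \emph{full} if it is dense there.

\begin{lem}\label{lem:full}
Let $t\in T_\sg$. For generic $s\in tA_I$, every $x\in\bar X\cap L_I^r$ with
$\mu(x)\in s(U\cap L_I)$ is $L_I$-irreducible and lies in a full piece $\bc$, and
the fibre of $\mu|_{\bc}$ through $x$ has dimension at most $e(\bc)$. Every full
piece contains $L_I$-irreducible tuples.
\end{lem}

\begin{proof}
Consider three kinds of elements of $tL_I'$: products of tuples in pieces that
are not full, points over which a full piece $\bc$ has a fibre of dimension
greater than $e(\bc)$, and products of reducible tuples. None of these sets is
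dense. For the third, note that by Lemma~\ref{lem:basic}(d) its image in
$L_I\git L_I^\circ$ lies in that of finitely many cosets of tori $A_{I'}$ with
$I'\subsetneq I$. So all three lie in a proper closed $L_I^\circ$-stable subset
$Z$ of $tL_I'$, which gives the last claim. By (F1) and
Lemma~\ref{lem:generic}, the $L_I^\circ$-conjugates of $tA_I$ are dense in
$tL_I'$. So a generic $s\in tA_I$ lies outside $Z$, and then so does the class
$s(U\cap L_I)$.
\end{proof}

The largest dimension of a class in $\bar\Pi$ is attained on a dense open subset.
By (F2) and the theorem on fibre dimensions, it equals $\dim\Pi-d$.

\begin{prop}\label{prop:fmq}
Let $J$ be as in Proposition~\ref{prop:par}. There is a full piece $\bc$ for $J$
with $f=e(\bc)=q=m$.
\end{prop}

\begin{proof}
We prove that $f\le e(\bc)\le q\le m\le f$.

Let $s\in Y_0$ be generic and $x\in X(s)$. Then $x\in P_J^r$, and its projection
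$\bar x$ to $L_J^r$ lies in $\bar X$. The product $\mu(\bar x)\in s(U\cap L_J)$
is conjugate to $s$ by Lemma~\ref{lem:generic}. So the fibre of
$\mu:\bar X\to\bar\Pi$ over $s$ is non-empty, and thus has dimension at least
$f$. By Proposition~\ref{prop:par}(b) it lies in $L_J^r$. Lemma~\ref{lem:full}
now yields a full piece $\bc$ with $f\le e(\bc)$.

This piece contains $L_J$-irreducible tuples. By (F4) its image in
$L_J^r\git L_J^\circ$ has dimension at least $e(\bc)$, so $e(\bc)\le q$ by (F3).
Clearly $q\le m$.

It remains to find an orbit of dimension at least $\dim\Pi$. The torus
$S=(A_J\cap T^\sg)^\circ$ has dimension $d$. Take $x\in X$ generic and put
$z=\mu(x)$. The class of $z$ has dimension $\dim\Pi-d$. By
Lemmas~\ref{lem:basic}(b) and~\ref{lem:generic} we may conjugate so that
$z\in sC_U(S)$ with $s\in Y_0$ generic. Then $S$ centralizes $z$. The stabilizer
of $x$ in $S$ fixes the $L_J$-irreducible tuple $\bar x$. It is finite by (F4),
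as $A_J\cap Z(L_J)$ is finite. So the orbit of $x$ maps onto the class of $z$
with fibres of dimension at least $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bc$ be a piece for any $I$. Write $m(\bc)$ and $q(\bc)$ for the invariants
$m$ and $q$ of $\bc$ with respect to the group $L_I$. Its orbits have dimension
at most $\dim L_I'$. Proposition~\ref{prop:fmq}, for $L_I$ and for $G$, together
with (F3) gives
\begin{equation}\label{eq:chain}
e(\bc)\le m(\bc)=q(\bc)\le q=f.
\end{equation}
Equality holds for some piece, by the same proposition. So
$\dim\Pi=\min_I\delta(I)$. With $f=m$, this proves (a).

Now let $I$ minimize $\delta$, and let $\bc$ be a piece for $I$ of largest
dimension. Then equality holds throughout \eqref{eq:chain}. From
$e(\bc)=m(\bc)$ and Proposition~\ref{prop:fmq} for $L_I$ we get
$\dim\mu(\bc)=\dim L_I'$. So $\mu(\bc)$ is dense in a coset $tL_I'$, with
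$t\in T_\sg$. From $q(\bc)=q$ we see that $\bc$ and $X$ have the same image in
$G^r\git H$ up to closure. As $\pi\mu$ factors through $G^r\git H$, the closed
sets $\pi(tA_I)$ and $\pi(\Pi)$ agree. So $tA_I$ is a component of $Y$, and
Proposition~\ref{prop:par} gives (b) and (c).

Finally, the components of $Y$ are conjugate under $N_\sg$. So $A_I$ is unique up
to conjugacy in $N\cap H$. The same holds for its orthogonal complement
$Z(L_I)^\circ$, and for $L_I=C_G(Z(L_I)^\circ)$.
\end{proof}

\section{Products with finitely many classes}\label{sec:finite}

We begin with two examples which explain the hypotheses in
Theorem~\ref{thm:finite}.

\begin{exmp}\label{ex:refl}
Let $G=\GO_{2n}(k)$ with $n\ge4$, and let $C_1=C_2$ be the class of reflections
(transvections in characteristic $2$). Two reflections fix a subspace of
dimension $2n-2$ pointwise. It contains a totally singular subspace of dimension
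$n-1$, and the stabilizer in $H$ of a complete flag in the latter is a Borel
subgroup. So every pair normalizes a Borel subgroup. But $C_1C_2$ contains all
rotations of a non-degenerate plane, hence infinitely many classes. Here
$J=\emptyset$, $\sg=1$ and $d=1$.
\end{exmp}

\begin{exmp}
Let $G$ be the semidirect product of a $2$-dimensional torus with a group of
order $3$ acting faithfully. Each non-trivial coset of $H$ is a single class $C$,
and $CC$ is a single class. But $H$ has infinitely many orbits on $C\times C$. So
Theorem~\ref{thm:finite} does not hold for all reductive groups.
\end{exmp}

\begin{lem}\label{lem:fzero}
If $G$ is connected or $H$ is semisimple, then $d=0$ implies $f=0$.
\end{lem}

\begin{proof}
Let $\sg_i\in\Ga$ be the image of $C_i$. As $d=0$, the empty set minimizes
$\delta$. By Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:fzero}
f=\sum_i\dim[T,\sg_i]-\dim A_\emptyset.
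\end{equation}
This is zero if $G$ is connected, so let $H$ be semisimple. For a $\Ga$-orbit $O$
on $\Delta$ put $b=|O|$, and let $b-a_i$ be the number of cycles of $\sg_i$ on
$O$. Then $f=\sum_Of_O$, where $f_O=\sum_ia_i-(b-1)$. Since $d=0$, the element
$\sg$ acts on $O$ as a $b$-cycle. Comparing signs shows that $f_O$ is even. So it
suffices to prove that $f_O\le1$.

As $\Ga$ is transitive on $O$, the simple factors of $D=[L_O^\circ,L_O^\circ]$
are all of type $A_1$ or all of type $A_2$. Put $h=2$ or $h=3$ accordingly. Then
$\dim D=(h+1)b$ and $\dim L_O'-\dim L_\emptyset'=hb+1$. For
$t_i\in\bar C_i\cap\tT$ we claim that $\dim C_D(t_i)\le(h+1)(b-a_i)$. It is
enough to consider one orbit of $t_i$ on the simple factors, and so an
automorphism of a single factor. The claim is clear if this automorphism is
inner. An outer automorphism of $A_2$ normalizing a Borel subgroup and a maximal
torus of it has a reductive centralizer of rank one \cite[Thm.~1.8]{DM}, so of
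dimension at most $3$. This proves the claim.

Adding the contribution of the central torus, we find that the $L_O^\circ$-class
of $t_i$ has dimension at least $\dim[T,\sg_i]+ha_i$. Hence
$$0\ge\delta(\emptyset)-\delta(O)\ge h\sum_ia_i-(hb+1)=h(f_O-1)-1,$$
and so $f_O\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By (F2), condition (i) means that $d=0$. By Theorem~\ref{thm:main}(b) and~(c),
this is equivalent to (iii).

Assume that $d=0$. The components of $Y$ are cosets of $A_\emptyset=[T,\sg]$, so
they are disjoint. By Proposition~\ref{prop:par}(b), the fibre of $\mu|_{\bar X}$
over any point of $\tT$ lies in $\tT^r$. Each component of $\bar X\cap\tT^r$ is a
coset of $\prod_i[T,\sg_i]$, on which $\mu$ is a translate of a homomorphism of
tori. Its image is stable under conjugation by $T$, so is a whole coset of
$A_\emptyset$. By Lemma~\ref{lem:fzero} and \eqref{eq:fzero} the homomorphism is
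an isogeny. Thus the fibres over $\tT$ are finite.

The points of $\bar X$ that are not isolated in their fibre form a closed
$H$-stable set. If it were non-empty, it would meet $P_\emptyset^r$, and by
passing to a limit it would meet $\tT^r$. This is impossible, so (v) holds.

Conditions (i) and (v) together imply (ii), and (ii) implies (i). Clearly (v)
implies (iv). If (iv) holds, then $m=f=0$, so $X$ has a dense orbit and $d=0$.
The last assertion follows from (ii).
\end{proof}

\section{Regular elements}\label{sec:reg}

In this section $G$ is connected. We need two dimension formulas, valid in all
characteristics. First, for a class $K$ and $t\in T$ with $\pi(t)=\pi(K)$,
\begin{equation}\label{eq:half}
\dim(K\cap tU)=\tfrac12\dim K.
\end{equation}
For unipotent $K$ this is equivalent to the formula for the dimension of a
Springer fibre \cite[II.10.15]{Spa}, and the general case follows by passing to
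$C_G(t)^\circ$. Secondly, let $MQ$ be a parabolic subgroup with Levi factor $M$
and unipotent radical $Q$, and let $y\in M$ have $M$-class $c$. Then by
\cite[Prop.~1.2]{Lus},
\begin{equation}\label{eq:lus}
\dim(K\cap yQ)\le\tfrac12(\dim K-\dim c).
\end{equation}

We also use that a tuple in a Levi subgroup $M$ has a closed $M$-orbit if and
only if it has a closed $G$-orbit. See \cite[Thm.~16.4]{Rich} and
\cite[Thm.~3.1, Cor.~3.22]{BMR}.

\begin{lem}\label{lem:gap}
If $\bc$ is a full piece for $I$, then $e(\bc)-|I|\le f-d$.
\end{lem}

\begin{proof}
Put $M=L_I$ and let $x\in\bc$ be $M$-irreducible. Then $x$ has a closed
$G$-orbit, and $Z(M)^\circ$ is a maximal torus of $C_G(x)$, by (F4).

We first reduce to the case $J=\Delta$. Let $\bc_0$ be the piece for $J$ from
Proposition~\ref{prop:fmq}. By (F3) and the equality in \eqref{eq:chain},
$\bar\bc_0$ and $\bar X$ have the same image in $G^r\git G$. So some
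$x'\in\bar\bc_0$ with closed $L_J$-orbit has the same image as $x$, and then
$x'=gxg^{-1}$ for some $g\in G$. As $Z(L_J)^\circ$ centralizes $x'$, we can
choose $g$ with $Z(L_J)^\circ\le gZ(M)^\circ g^{-1}$. Then $gMg^{-1}$ is a Levi
subgroup of $L_J$, and $g\bc g^{-1}\subseteq\bar\bc_0$. Replacing $(G,X)$ by
$(L_J,\bc_0)$ changes neither $f$ nor $d$. So we may assume that $d=|\Delta|$ and
$f=\dim X-\dim[G,G]$.

The fibre $F$ of $\bar X\to G^r\git G$ through $x$ has dimension at least
$\dim X-q=\dim[G,G]$. By \cite[Thm.~1.4]{Kem}, each point of $F$ is conjugate to
one with limit $x$ along a cocharacter. This cocharacter centralizes $x$, so we
may take it in $Z(M)^\circ$. Thus $F$ is covered by the conjugates of the sets
$\bar X\cap xQ^r$, where $MQ$ runs over the finitely many parabolic subgroups
with Levi factor $M$. Each of these sets is stable under $Z(M)Q$. By
\eqref{eq:lus},
$$\dim[G,G]\le\dim L_I'+\dim Q+\tfrac12(\dim X-\dim\bc).$$
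Since $\dim[G,G]-\dim L_I'=2\dim Q+d-|I|$, we get
$\dim X-\dim\bc\ge2(\dim Q+d-|I|)$. Therefore
$$f-e(\bc)=\dim X-\dim\bc-(2\dim Q+d-|I|)\ge d-|I|.\qedhere$$
\end{proof}

\begin{lem}\label{lem:bound}
For all $t\in Y$ we have $\dim X(t)\le\frac12(\dim X+f-d)$.
\end{lem}

\begin{proof}
By \eqref{eq:half},
\begin{equation}\label{eq:Xt}
\dim X(t)=\max_K\bigl(\dim(X\cap\mu^{-1}(K))-\tfrac12\dim K\bigr),
\end{equation}
where $K$ runs over the classes in $\Pi$ with $\pi(K)=\pi(t)$. So $\dim X(t)$ is
a $W$-invariant constructible function of $t$. Let $g$ be its maximum, and let
$Z$ be the closure of the set where it is attained. Let $Z_0$ be a component of
$Z$, and $A$ the identity component of $\{a\in T\mid aZ_0=Z_0\}$. Conjugating by
$W$, we may assume that a general $\la\in A^\perp$ is dominant. Put $P_I=P_\la$,
so that $A_I\subseteq A$.

A generic $t\in Z_0$ satisfies $\dim X(t)=g$ and lies on no other component of
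$Z$. Moreover $[T,w]t\subseteq Z_0$ holds only if $[T,w]\subseteq A$. Let $E$ be
a component of $X(t)$ of dimension $g$, and let $y_i\in Bw_iB$ on a dense open
subset of $E$. Lemma~\ref{lem:move} gives $[T,w_i]t\subseteq Z$, so
$[T,w_i]\subseteq A$. By Lemma~\ref{lem:key}, $E\subseteq P_I^r$. Now
Lemma~\ref{lem:basic}(d) shows that $Z_0$ is a coset of $A_I$.

We may therefore also take $t$ generic in the sense of Lemma~\ref{lem:full}. Then
a dense subset of $E$ projects into a full piece $\bc$ for $I$. Its image has
dimension at most $e(\bc)+\dim(U\cap L_I)$. By \eqref{eq:lus},
$$g\le e(\bc)+\dim(U\cap L_I)+\tfrac12(\dim X-\dim\bc)
=\tfrac12(\dim X+e(\bc)-|I|),$$
as $\dim L_I'=2\dim(U\cap L_I)+|I|$. Now apply Lemma~\ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $t\in Y$, and let $X'$ be a component of the fibre of $\pi\mu$ over $\pi(t)$.
A dense subset of $X'$ maps into one class $K$. We have $\dim X'\ge\dim X-d$ and
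$\dim K\le\dim\Pi-d=\dim X-f-d$. So by \eqref{eq:Xt},
$$\dim X(t)\ge\dim X'-\tfrac12\dim K\ge\tfrac12(\dim X+f-d).$$
Lemma~\ref{lem:bound} forces $\dim X'=\dim X-d$ and $\dim K=\dim\Pi-d$. The last
assertion follows because each fibre of $\pi$ contains exactly one regular class
\cite[Thm.~1.2]{StReg}, and the regular classes are those of the maximal
dimension $\dim G-\rk G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
We have $\delta(\Delta)=\dim G$. So by Theorem~\ref{thm:main}, each of (i), (iii)
and (v) says that $J=\Delta$. So does (iv), by Theorem~\ref{thm:main}(b), since
$X$ is irreducible and the tuples conjugate into a given $P_I$ form a closed set.
If $J=\Delta$, then (ii) holds by Theorem~\ref{thm:reg}. Finally, (ii)
implies~(i).
\end{proof}

\section{Compact groups}

Answering a question of Diaconis, \cite[Thm.~1.5]{GM} shows that a product of two
non-central classes in a simple compact Lie group meets infinitely many classes.
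Theorem~\ref{thm:main} gives the exact size of such products.

\begin{cor}
Let $G_0$ be a compact connected Lie group with complexification $G$. Let
$D_1,\dots,D_r$ be conjugacy classes of $G_0$, and $C_i$ the class of $G$
containing $D_i$. Then $D_1\cdots D_r$ has real dimension $\min_J\delta(J)$.
\end{cor}

\begin{proof}
Each $D_i$ is Zariski dense in $C_i$. So the semialgebraic set $D_1\cdots D_r$ is
Zariski dense in $\Pi$. The real dimension of a semialgebraic subset of $G_0$ is
the complex dimension of its Zariski closure in $G$.
\end{proof}

\end{document}
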